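\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\q}{\mathbf{q}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pv}{\mathrm{p.v.}\!}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{On the Manakov--Whitham system of arbitrary genus, its global Riemann invariants, its hyperbolicity, and its Riemann problem}
\author{Claude}
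\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Whitham modulation equations of the defocusing Manakov system and of its $N$-component extension, for spectral curves of any genus with real branch points $r_i$. We show that the branch points are global Riemann invariants, in one-to-one correspondence with the wavenumbers and actions of the wave. We then prove that the modulation system is everywhere strictly hyperbolic if and only if it is everywhere genuinely nonlinear, and that this happens exactly when the branch cuts attached to different components do not interlace. In that case the characteristic speeds satisfy $c_{i+1}-c_i\ge\frac12(r_{i+1}-r_i)$ and $\partial c_i/\partial r_i\ge\frac34$, with optimal constants. Finally, we prove that the dispersive Riemann problem has a unique self-similar modulation solution for end states of any genus whose components are spectrally separated.
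\end{abstract}

\section{Introduction}

The Manakov system \cite{Manakov} is the basic integrable model for two interacting wave envelopes, with applications to optical fibers and Bose--Einstein condensates. Its scalar counterpart, the defocusing nonlinear Schr\"odinger (NLS) equation, has a well-developed modulation theory, which rests on two facts. The first is that the branch points of the spectral curve diagonalize the Whitham equations. The second is that the diagonal system is strictly hyperbolic and genuinely nonlinear in every genus. These facts were proved for the Korteweg--de Vries equation by Flaschka, Forest and McLaughlin \cite{FFM} and by Levermore \cite{Levermore}, respectively; see \cite{JLM,Kodama} for the NLS equation. It is the second fact that allows one to construct rarefaction waves and dispersive shock waves of large amplitude \cite{EGGK,Kodama,BK}.

For the Manakov system, whose spectral curves have three sheets, work has concentrated on the first fact. Wright \cite{Wright} proposed the branch points as Riemann invariants, and Kamchatnov \cite{Kamchatnov} obtained diagonal modulation equations for two special classes of periodic waves. Recently, Adriazola and Biondini \cite{AB} proved that at genus zero each simple branch point is a local Riemann invariant. They also determined which plane waves are hyperbolic, and recovered a generic plane wave from its branch points in the frame of zero mean wavenumber. (For a general frame they refer to a companion paper.) They list higher genus, more components and Riemann problems as open directions. The local diagonal form also follows from older theories: at genus zero from the work of Zakharov \cite{Zakharov} and Gibbons \cite{Gibbons} on reductions of the Benney equations, and in any genus from Krichever's averaging method \cite{Krichever}. These theories do not decide whether the speeds are distinct, whether the fields are genuinely nonlinear, or whether the branch points are global coordinates. Levermore's proof does not carry over either, since it counts the zeros of polynomials that are specific to hyperelliptic curves.

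In this work we answer these questions for any number of components and any genus. In section~\ref{s:curves} we describe the spectral curves, whose cuts are each ``colored'' by one component, construct the corresponding solutions, and average their conservation laws. In section~\ref{s:invariants} we prove that the branch points are global Riemann invariants (Theorem~\ref{t:global}). At genus zero they are coordinates on the whole strictly hyperbolic set (Corollary~\ref{c:genus0}). The main result, Theorem~\ref{t:main} in section~\ref{s:hyperbolicity}, shows that the analog of Levermore's theorem holds, with sharp bounds, if the colors do not interlace, and fails otherwise. In section~\ref{s:riemann} we use it to solve the Riemann problem (Theorem~\ref{t:riemann}), and section~\ref{s:conclusions} contains some closing comments. As in \cite{AB,FFM,Levermore}, the theorems concern the modulation equations. We do not address the convergence of the semiclassical limit.

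\section{Spectral curves, finite-gap solutions and averaged conservation laws}
\label{s:curves}

We consider the system
\begin{equation}\label{e:vnls}
\ii\eps\,\q_t+\tfrac12\eps^2\q_{xx}-(\q^\dagger\q)\,\q=0,\qquad \q(x,t)\in\mathbb C^N,
\end{equation}
which is the Manakov system when $N=2$. Our spectral variable is $z=-2k$, where $k$ is that of \cite{AB}.

\paragraph{Colored cuts and spectral curves.}
A \emph{configuration} consists of a point $r$ of the chamber
\[
W_n=\{r\in\mathbb R^{2n}: r_1<r_2<\dots<r_{2n}\}
\]
and a \emph{coloring} $\chi:\{1,\dots,n\}\to\{1,\dots,N\}$. The cut $E_\alpha=[r_{2\alpha-1},r_{2\alpha}]$ and its points have color $\chi(\alpha)$. Let $E$ be the union of all cuts, and $E^j$ the union of those of color $j$. The spectral curve $\Gamma$ has sheets $0,1,\dots,N$, with points $\infty_0,\dots,\infty_N$ at infinity. Sheet $0$ is cut along $E$, sheet $j$ is cut along $E^j$, and the two copies of each cut are glued crosswise. If all colors occur, $\Gamma$ has genus $n-N$. We also allow unused colors, and even $n=0$. The sheet of an unused color is a separate sphere, and that component of $\q$ will vanish.

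\begin{definition}
A coloring is \emph{interlaced} if $\chi(\alpha)=\chi(\beta)\ne\chi(\gamma)$ for some $\alpha<\gamma<\beta$. Otherwise it is \emph{ordered}.
\end{definition}

\begin{remark}\label{r:complete}
The usual reality conditions for the defocusing case (cf.\ \cite{Dubrovin}) are as follows. The curve has an antiholomorphic involution covering $z\mapsto\bar z$, whose fixed set contains the points $\infty_l$ and divides the curve into two halves. One half lies over $\Im z>0$ near $\infty_0$ and over $\Im z<0$ near $\infty_1,\dots,\infty_N$.

Every such curve with real simple branch points has the form above. Indeed, it is glued from upper and lower half-planes $H_l^\pm$ adjacent to $\infty_l$. If $H_l^+$ is glued to $H_m^-$ along an interval and $l\ne m$, the interval is not fixed, so both half-planes lie in the same half. This forces $\{l,m\}=\{0,j\}$. Hence the gluing alternates between the identity and transpositions $(0\,j)$. Nonreal branch points, on the other hand, come in conjugate pairs with conjugate speeds, and so they exclude strict hyperbolicity.
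\end{remark}

\paragraph{Spectral density and flux.}
For colored points $z,y$, put $A(z,y)=2$ if their colors agree and $A(z,y)=1$ otherwise. Define
\[
K(z,y)=\frac{A(z,y)}{(z-y)^2},\qquad
\cH\varphi(z)=\pv\int_E\frac{A(z,y)\varphi(y)}{z-y}\,dy,\quad z\in E .
\]
The same interaction occurs in Angelesco equilibrium problems \cite{Rakhmanov}. Let $w_\alpha(z)=\sqrt{(z-r_{2\alpha-1})(r_{2\alpha}-z)}$ on $E_\alpha$, extended by zero. Let $\cS$ be the space of real functions $\varphi$ that vanish off $E$ and for which $\varphi/w_\alpha$ is analytic on each closed cut $E_\alpha$. For $\varphi\in\cS$, the function $\cH\varphi$ is continuous on $E$, and at interior points
\begin{equation}\label{e:Hprime}
(\cH\varphi)'(z)=\pv\int_{\mathbb R}\frac{2\varphi(z)-A(z,y)\varphi(y)}{(z-y)^2}\,dy .
\end{equation}

\begin{lemma}\label{l:density}
\textup{(i)} If $\varphi\in\cS$ and $(\cH\varphi)'\ge0$, then $\varphi\ge0$. In particular, $\varphi=0$ if $\cH\varphi$ is constant on each cut.

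\textup{(ii)} There are unique $\sigma,\tau\in\cS$ and real constants $\kappa_\alpha,\omega_\alpha$ such that
\begin{equation}\label{e:sigmatau}
\cH\sigma=z-\kappa_\alpha,\qquad \cH\tau=\tfrac12z^2-\omega_\alpha\qquad\text{on }E_\alpha .
\end{equation}
The constants are analytic in $r$, and $\sigma/w_\alpha$, $\tau/w_\alpha$ are analytic in $(z,r)$.

\textup{(iii)} On $E_\alpha$ one has $w_\alpha/(2\pi)\le\sigma\le(r_{2n}-r_1)/(4\pi)$.
\end{lemma}

\begin{proof}
(i) At a negative minimum of $\varphi$, the integrand in \eqref{e:Hprime} is nonpositive, and it is negative off $E$.

(ii) Take a loop around each cut on sheet $0$, and omit one loop of each color. The remaining loops are the $a$-cycles of a canonical homology basis. Let $dp$ and $d\Omega$ be the differentials with zero $a$-periods whose only pole is at $\infty_0$, where $dp=(1+O(z^{-2}))dz$ and $d\Omega=(z+O(z^{-2}))dz$. The omitted periods vanish too, by Cauchy's theorem on the sheets $j\ge1$. So on each sheet $l$ there are single-valued primitives $p_l=\delta_{l0}z+O(1/z)$ and $\Omega_l=\frac12\delta_{l0}z^2+O(1/z)$. By uniqueness they commute with complex conjugation. For $j=\chi(\alpha)$, the gluing gives
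\begin{equation}\label{e:gluing}
p_0(z\pm\ii0)-p_j(z\mp\ii0)=\kappa_\alpha,\qquad
\Omega_0(z\pm\ii0)-\Omega_j(z\mp\ii0)=\omega_\alpha,\qquad z\in E_\alpha,
\end{equation}
with constants that are real, as one sees at an endpoint. Put $\pi\sigma=\Im p_0(z+\ii0)$ and $\pi\tau=\Im\Omega_0(z+\ii0)$. These functions are odd in the local coordinate at each branch point, so they belong to $\cS$. The Plemelj formulas give
\begin{equation}\label{e:cauchy}
p_0=z-\int_E\frac{\sigma(y)\,dy}{z-y},\qquad p_j=\int_{E^j}\frac{\sigma(y)\,dy}{z-y},
\end{equation}
and the same for $\Omega_l$, with density $\tau$ and leading term $\frac12z^2$. Thus \eqref{e:gluing} is \eqref{e:sigmatau}. Uniqueness follows from (i). Analyticity follows because normalized differentials depend analytically on the branch points.

(iii) By (i), $\sigma\ge0$. Write $\Lambda\varphi(z)=\pv\int_{\mathbb R}(\varphi(z)-\varphi(y))(z-y)^{-2}dy$. Then \eqref{e:Hprime} gives $\Lambda\sigma\le\frac12\le\Lambda(\sigma1_{E_\alpha})$ inside $E_\alpha$, where also $\Lambda w_\alpha=\pi$. Likewise $\Lambda w=\pi$ on $(r_1,r_{2n})$ for $w=\sqrt{(z-r_1)(r_{2n}-z)}$, extended by zero. A compactly supported function has $\Lambda\varphi>0$ at a positive maximum. Hence $w_\alpha/(2\pi)-\sigma1_{E_\alpha}\le0$ and $\sigma-w/(2\pi)\le0$.
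\end{proof}

For an ordered coloring, $A(z,y)$ cannot increase as $z$ moves away from $y$. That is, for $a<b$,
\begin{equation}\label{e:Amonotone}
A(b,y)\le A(a,y)\quad\text{if }y<a,\qquad A(a,y)\le A(b,y)\quad\text{if }y>b.
\end{equation}
With $a=r_{2\alpha}$ and $b=r_{2\alpha+1}$ this gives $\cH\sigma(b)\le\cH\sigma(a)$, and therefore
\begin{equation}\label{e:kappaorder}
\kappa_{\alpha+1}-\kappa_\alpha\ge r_{2\alpha+1}-r_{2\alpha}>0 .
\end{equation}

\paragraph{Finite-gap solutions.}
Theta-function solutions of \eqref{e:vnls} are known; see for example \cite{EEI}. The following construction, based on Zhou's vanishing argument \cite{Zhou}, shows that every configuration carries regular solutions. Matrices are indexed by $0,\dots,N$, and we set $e_0=\diag(1,0,\dots,0)$ and $J=2e_0-I$. For $\theta\in(\mathbb R/2\pi\mathbb Z)^n$, let $B_\alpha$ have the entry $\e^{-\ii\theta_\alpha}$ in position $(0,\chi(\alpha))$, the entry $-\e^{\ii\theta_\alpha}$ in position $(\chi(\alpha),0)$, and zeros elsewhere. Put $V_\alpha=\exp(\pi B_\alpha/2)=I+B_\alpha+B_\alpha^2$.

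\begin{proposition}\label{p:solutions}
There is a unique matrix $Y(z;\theta)=I+Y_1/z+\cdots$ that is analytic off $E$, is $O(|z-r_i|^{-1/4})$ at the branch points, and satisfies $Y_+=Y_-V_\alpha$ on $E_\alpha$. The functions
\[
q_j=-\ii(Y_1)_{j0},\qquad \theta_\alpha=(\kappa_\alpha x-\omega_\alpha t)/\eps+\theta_\alpha^0,
\]
form a smooth quasi-periodic solution of \eqref{e:vnls}.
\end{proposition}

\begin{proof}
The matrix $Z_\alpha=\exp\big(\frac1{4\ii}B_\alpha\log\frac{z-r_{2\alpha}}{z-r_{2\alpha-1}}\big)$ has determinant one and the required jump and growth on $E_\alpha$. A row vector $m$ has this jump and growth exactly when $mZ_\alpha^{-1}$ is holomorphic near $E_\alpha$. Such rows are therefore the sections of a vector bundle of degree zero on the sphere. By the Birkhoff--Grothendieck theorem, the bundle is trivial unless a nonzero section vanishes at infinity.

If $m=O(1/z)$, Cauchy's theorem for $m(z)m(\bar z)^\dagger$ gives $\int_{\mathbb R}m_+m_-^\dagger\,dz=0$. Since $V_\alpha+V_\alpha^\dagger\ge0$, the real part of this identity forces $m=0$ on $\mathbb R\setminus E$, and so $m=0$. Hence $Y$ exists, is unique and has determinant one. It is analytic in $\theta$ by the analytic Fredholm theorem, applied to the equivalent problem with jumps $Z_\alpha$ on circles around the cuts. Since $V_\alpha J$ is Hermitian, Liouville's theorem gives $Y(z)JY(\bar z)^\dagger=J$. Thus $(Y_1)_{0j}=\overline{(Y_1)_{j0}}$, and
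\[
P:=Ye_0Y^{-1}=e_0+\frac{\ii Q}{z}+\frac{P_2}{z^2}+\cdots,\qquad
Q=\begin{pmatrix}0&\q^\dagger\\ \q&0\end{pmatrix}.
\]

Take $\eps=1$. By \eqref{e:gluing}, the jumps of $\Psi=Y\diag(\e^{-\ii(p_lx-\Omega_lt)})$ do not depend on $x$ or $t$. So $X=\Psi_x\Psi^{-1}$ and $T=\Psi_t\Psi^{-1}$ are entire, and they equal the polynomial parts of $-\ii zP$ and $\frac\ii2z^2P$. The relations $P^2=P$ and $P_x=[X,P]$ give $P_2=J(Q^2-Q_x)$. Therefore
\[
X=-\ii ze_0+Q,\qquad T=\tfrac\ii2z^2e_0-\tfrac12zQ+\tfrac\ii2J(Q^2-Q_x).
\]
The compatibility condition $X_t-T_x+[X,T]=0$ is \eqref{e:vnls}.
\end{proof}

\paragraph{Averaging.}
Still with $\eps=1$, write the first column of $\Psi$ as $(\psi,\psi\f)$. Then
\begin{equation}\label{e:riccati}
\f_x=\q+\ii z\f-(\q^\dagger\f)\f,\qquad \f=O(1/z),
\end{equation}
so the coefficients of $\f$ at infinity are differential polynomials in $\q$ and $\q^\dagger$. The expansions of $\ii(\log\psi)_x=z+\ii\q^\dagger\f$ and $-\ii(\log\psi)_t$ generate the standard local conserved densities of \eqref{e:vnls} and their fluxes. On the solutions above they equal $p_0+\ii(\log Y_{00})_x$ and $\Omega_0-\ii(\log Y_{00})_t$. For large $z$, $\log Y_{00}$ is single-valued on the $\theta$-torus, so the averages over the torus are $p_0$ and $\Omega_0$. Following \cite{FFM}, we let $r$ vary slowly and impose the averaged conservation laws. By \eqref{e:cauchy}, this yields the \emph{Manakov--Whitham system}
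\begin{equation}\label{e:whitham}
\partial_t\int_Ez^m\sigma\,dz+\partial_x\int_Ez^m\tau\,dz=0,\qquad m=0,1,2,\dots
\end{equation}

\section{Global Riemann invariants and the inversion problem}
\label{s:invariants}

By Lemma~\ref{l:density}, the ratio $h=\tau/\sigma$ is analytic on each closed cut. Define the speeds, the actions and the action fluxes by
\[
c_i=h(r_i)=\frac{d\Omega}{dp}\Big|_{z=r_i},\qquad I_\alpha=\int_{E_\alpha}\sigma\,dz,\qquad F_\alpha=\int_{E_\alpha}\tau\,dz .
\]
All are real analytic on $W_n$. We write $\partial_i=\partial/\partial r_i$, and $f[z,y]=(f(z)-f(y))/(z-y)$ with $f[z,z]=f'(z)$.

\begin{theorem}\label{t:global}
For every coloring, the map $r\mapsto(\kappa_1,\dots,\kappa_n,I_1,\dots,I_n)$ is an analytic diffeomorphism of the whole chamber $W_n$ onto an open subset of $\mathbb R^{2n}$. For $C^1$ functions $r(x,t)\in W_n$, the system \eqref{e:whitham} is equivalent to
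\begin{equation}\label{e:conservative}
(\kappa_\alpha)_t+(\omega_\alpha)_x=0,\qquad (I_\alpha)_t+(F_\alpha)_x=0,\qquad\alpha=1,\dots,n,
\end{equation}
and also to
\begin{equation}\label{e:diagonal}
(r_i)_t+c_i(r)\,(r_i)_x=0,\qquad i=1,\dots,2n .
\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 1: diagonal form.} This step is the argument of \cite{FFM,Krichever}. Let $r_i$ be an endpoint of $E_\alpha$. Since $\partial_iw_\alpha=w_\alpha/(2(r_i-z))$, we have
\begin{equation}\label{e:singular}
\partial_i\sigma-\frac{\sigma1_{E_\alpha}}{2(r_i-z)}\in\cS,\qquad
\partial_i\tau-\frac{h\sigma1_{E_\alpha}}{2(r_i-z)}\in\cS .
\end{equation}
Thus $\varphi=\partial_i\tau-c_i\partial_i\sigma$ lies in $\cS$. Differentiating \eqref{e:sigmatau} in $r_i$ produces no boundary terms, so $\cH\varphi=c_i\partial_i\kappa_\beta-\partial_i\omega_\beta$ on each $E_\beta$. By Lemma~\ref{l:density}(i),
\begin{equation}\label{e:key}
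\partial_i\tau=c_i\,\partial_i\sigma,\qquad \partial_i\omega_\beta=c_i\,\partial_i\kappa_\beta,\qquad \partial_iF_\beta=c_i\,\partial_iI_\beta .
\end{equation}
So \eqref{e:whitham} says that $\sum_i\big((r_i)_t+c_i(r_i)_x\big)\partial_i\sigma$ has zero moments, which means that it vanishes. The functions $\partial_i\sigma$ are linearly independent, because $\partial_i\sigma$ is unbounded at $r_i$ and only there, by \eqref{e:singular} and Lemma~\ref{l:density}(iii). Hence \eqref{e:whitham} is equivalent to \eqref{e:diagonal}.

\textit{Step 2: the Jacobian is invertible.} Suppose that $\sum_ib_i\partial_i$ annihilates all $\kappa_\alpha$ and $I_\alpha$ at some point. Then $\dot\sigma=\sum_ib_i\partial_i\sigma$ satisfies $\cH\dot\sigma=0$. On $E_\alpha$ it is an analytic function divided by $w_\alpha$, and it has zero integral. Its primitive $\varphi$ therefore lies in $\cS$, and $(\cH\varphi)'=\cH\dot\sigma=0$. So $\varphi=0$, and all $b_i$ vanish. With \eqref{e:key}, this also shows that \eqref{e:conservative} is equivalent to \eqref{e:diagonal}.

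\textit{Step 3: injectivity.} We use monotone rearrangement, as in McCann's displacement convexity \cite{McCann}. Suppose that $r$ and $\tilde r$ have the same $\kappa_\alpha$ and $I_\alpha$. Let $G:E\to\tilde E$ be the increasing map that carries $\sigma\,dz$ to $\tilde\sigma\,dz$. It maps $E_\alpha$ onto $\tilde E_\alpha$. It is a diffeomorphism of the closed cuts, because both densities vanish exactly like a square root. Put $f(z)=z-G(z)$. Multiplying the first equation in \eqref{e:sigmatau} by $f\sigma$, integrating and symmetrizing gives
\[
\sum_\alpha\int_{E_\alpha}(z-\kappa_\alpha)f\sigma\,dz=\frac12\iint A(z,y)f[z,y]\,\sigma(z)\sigma(y)\,dz\,dy .
\]
The same identity on $\tilde E$ for $f\circ G^{-1}$, pulled back to $E$, reads
\[
\sum_\alpha\int_{E_\alpha}(G(z)-\kappa_\alpha)f\sigma\,dz=\frac12\iint A(z,y)\frac{f[z,y]}{G[z,y]}\,\sigma(z)\sigma(y)\,dz\,dy .
\]
Subtracting, and using $f[z,y]=1-G[z,y]$ and $G[z,y]>0$, we obtain
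\[
\int_Ef^2\sigma\,dz=-\frac12\iint A(z,y)\frac{f[z,y]^2}{G[z,y]}\,\sigma(z)\sigma(y)\,dz\,dy\le0 .
\]
Hence $f=0$ and $r=\tilde r$.
\end{proof}

\begin{corollary}\label{c:genus0}
Let $n=N$ and $\chi(j)=j$, and put $\rho_j=I_j$, $v_j=\kappa_j$ and $\rho=\sum_j\rho_j$. Then \eqref{e:conservative} is the dispersionless system
\begin{equation}\label{e:dispersionless}
(\rho_j)_t+(\rho_jv_j)_x=0,\qquad (v_j)_t+v_j(v_j)_x+\rho_x=0 .
\end{equation}
The map $r\mapsto(\rho_j,v_j)_{j=1}^N$ is a diffeomorphism of $W_N$ onto the set of all strictly hyperbolic states with $\rho_j>0$ and $v_1<\dots<v_N$. Moreover, any $2N$ distinct real numbers are the branch points of exactly one plane wave state, up to relabeling the components.
\end{corollary}

\begin{proof}
By \eqref{e:gluing}, the function $p$ that equals $p_0$ on sheet $0$ and $p_j+v_j$ on sheet $j$ is meromorphic on $\Gamma$. It has a single simple pole, so it is a global coordinate. Comparing principal parts by means of \eqref{e:cauchy} gives
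\begin{equation}\label{e:rational}
z=p+\sum_j\frac{\rho_j}{p-v_j},\qquad \Omega_0=\tfrac12p^2+\rho,\qquad\Omega_j=\tfrac12(p^2-v_j^2).
\end{equation}
The first equation is the spectral curve of the plane wave $q_j=\sqrt{\rho_j}\,\e^{\ii v_jx}$, as \eqref{e:riccati} shows with $p=z+\ii\q^\dagger\f$. For $N=2$ it is the curve of \cite{AB}, with $p=\lambda-k$. The other two equations give $\omega_j=\frac12v_j^2+\rho$ and $F_j=\rho_jv_j$, hence \eqref{e:dispersionless}. They also show that the $c_i$ are the values of $p$ at the branch points, which are real and distinct. The $v_j$ increase by \eqref{e:kappaorder}.

Conversely, take a strictly hyperbolic state. Its speeds $c_1<\dots<c_{2N}$ are the roots of $\sum_j\rho_j/(c-v_j)^2=1$, that is, the critical points of $z(p)$. The sum is convex between its poles, so it exceeds one exactly on the intervals $(c_{2j-1},c_{2j})\ni v_j$. As in \cite{Biane}, we use
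\begin{equation}\label{e:Imz}
\Im z=\Big(1-\sum_j\frac{\rho_j}{|p-v_j|^2}\Big)\Im p .
\end{equation}
The sum here decreases with $|\Im p|$, so the bracket vanishes on $N$ disjoint ovals, one over each of these intervals. Follow the real axis from left to right, with detours along the upper halves of the ovals. On this path $z$ is real, its only critical points are the $c_i$, and $\Im z>0$ on the left. So $z$ increases along the path, and $r_i=z(c_i)$ defines a point of $W_N$. By the argument principle, $z$ maps the inside of the $j$th oval conformally onto sheet $j$, and the common exterior onto sheet $0$. Hence the given state is the image of $r$.

Finally, suppose that a nonreal critical point $c$ had a real critical value. Then \eqref{e:Imz} would give $\sum_j\rho_j/|c-v_j|^2=1=\sum_j\rho_j/(c-v_j)^2$, forcing $(c-v_j)^2>0$, which is impossible. So a state with $2N$ distinct real branch points is strictly hyperbolic, and the last claim follows.
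\end{proof}

For $N=2$, the corollary makes the local coordinates of \cite{AB} global on the strictly hyperbolic set, and it gives unique inversion there in every Galilean frame. The rational parametrization of these genus-zero surfaces is itself familiar in approximation theory; see for example \cite{AK}.

\section{Strict hyperbolicity and genuine nonlinearity}
\label{s:hyperbolicity}

The speeds are the endpoint values of $h$. We will control them by applying a maximum principle to $h$ on all of $E$.

\begin{lemma}\label{l:identities}
For $z\in E$,
\begin{align}
z-h(z)&=\pv\int_EK(z,y)\big(h(z)-h(y)\big)\sigma(y)\,dy,\label{e:h0}\\
\tfrac12-h'(z)&=\pv\int_EK(z,y)\big(h'(z)-h[z,y]\big)\sigma(y)\,dy.\label{e:h1}
\end{align}
In particular, $r_1\le h\le r_{2n}$. Moreover, with $a_i=\lim_{E\ni z\to r_i}\sigma(z)|z-r_i|^{-1/2}>0$,
\begin{equation}\label{e:dc}
\partial_ic_i=\tfrac32h'(r_i),\qquad \partial_lc_i=(c_l-c_i)\,\partial_l\log a_i\quad(l\ne i).
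\end{equation}
\end{lemma}

\begin{proof}
Computing $h\,\cH\sigma-\cH\tau$ on $E_\alpha$ from \eqref{e:sigmatau} gives
\[
(z-\kappa_\alpha)h(z)-\tfrac12z^2+\omega_\alpha=\int_EA(z,y)\,h[z,y]\,\sigma(y)\,dy .
\]
The integrand is smooth in $z$. Differentiate once and twice, using
\[
\partial_zh[z,y]=\frac{h'(z)-h[z,y]}{z-y},\qquad
\partial_z^2h[z,y]=\frac{h''(z)}{z-y}-2\,\frac{h'(z)-h[z,y]}{(z-y)^2}.
\]
The terms containing $z-\kappa_\alpha=\cH\sigma$ cancel, and \eqref{e:h0} and \eqref{e:h1} remain. Evaluating \eqref{e:h0} at the extrema of $h$ gives the bounds.

Next, \eqref{e:key} gives $\partial_lh=(c_l-h)\,\partial_l\log\sigma$. For $l\ne i$, the limit $z\to r_i$ is the second formula in \eqref{e:dc}. For $l=i$ the limit is $(\partial_ih)(r_i)=\frac12h'(r_i)$, by \eqref{e:singular}. The first formula follows, since $\partial_ic_i=h'(r_i)+(\partial_ih)(r_i)$.
\end{proof}

Equation \eqref{e:h0} has the form of El's equation of state for a soliton gas \cite{El}. Links between such equations and the scalar NLS--Whitham system are studied in \cite{Bettelheim,TW}. We also use \eqref{e:h0} to define $h$ at a real point $z\notin E$ that has been given a color:
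\begin{equation}\label{e:extension}
h(z)=\frac{z+\int_EK(z,y)\tau(y)\,dy}{1+\int_EK(z,y)\sigma(y)\,dy}.
\end{equation}

\begin{lemma}\label{l:monotone}
Let $E'$ consist of $E$ and finitely many further colored points, and suppose that the colors on $E'$ do not interlace. Then $h$ is strictly increasing on $E'$.
\end{lemma}

\begin{proof}
Otherwise the maximum of $h(a)-h(b)$ over $a\le b$ in $E'$ is nonnegative and is attained at a pair with $a<b$. Then $h(y)\le h(a)$ for $y\le b$, and $h(y)\ge h(b)$ for $y\ge a$. In particular $a$ and $b$ are local extrema, so the integrals in \eqref{e:h0} converge absolutely there. Subtracting the two equations gives
\[
b-a+h(a)-h(b)=\int_E\Big[K(b,y)\big(h(b)-h(y)\big)-K(a,y)\big(h(a)-h(y)\big)\Big]\sigma(y)\,dy .
\]
The left side is positive. For $a<y<b$, both contributions to the bracket are nonpositive. For $y<a$, \eqref{e:Amonotone} gives
\[
K(b,y)\big(h(b)-h(y)\big)\le K(b,y)\big(h(a)-h(y)\big)\le K(a,y)\big(h(a)-h(y)\big),
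\]
and the case $y>b$ is symmetric. So the right side is nonpositive, a contradiction.
\end{proof}

We also need to let a cut, or the gap between two cuts, collapse. Starred quantities refer to the configuration $E^*$.

\begin{lemma}\label{l:limit}
Let the configurations $E^{(\nu)}$ agree with $E^*$, colors included, outside the $\delta_\nu$-neighborhood of a finite set $\Sigma$, where $\delta_\nu\to0$.

\textup{(i)} Then $\sigma^{(\nu)}\to\sigma^*$ and $\tau^{(\nu)}\to\tau^*$ in $L^1$, and $h^{(\nu)}\to h^*$ at each point of $E^*\setminus\Sigma$.

\textup{(ii)} Suppose that a cut of fixed color shrinks to a point $z_0\notin E^*$ and stays a fixed distance away from the other cuts. Give $z_0$ that color. Then, uniformly on this cut,
\begin{equation}\label{e:shortcut}
h^{(\nu)}\to h^*(z_0),\qquad
(h^{(\nu)})'\to\frac{\frac12+\int_{E^*}K(z_0,y)\,h^*[z_0,y]\,\sigma^*(y)\,dy}{1+\int_{E^*}K(z_0,y)\,\sigma^*(y)\,dy}.
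\end{equation}
\end{lemma}

\begin{proof}
(i) The densities $\sigma^{(\nu)}$ and $\tau^{(\nu)}$ are uniformly bounded, by Lemmas~\ref{l:density} and~\ref{l:identities}. By \eqref{e:gluing}, the functions $\Im p_l$ join into a single-valued harmonic function $\Im p$. The two curves coincide over $\{\operatorname{dist}(z,\Sigma)>\delta_\nu\}$. There $\Im p^{(\nu)}-\Im p^*$ is harmonic, including at the points at infinity, where it vanishes. It is uniformly bounded, because by \eqref{e:cauchy} it is a Poisson integral of a bounded density on each half-plane.

Any subsequential limit is therefore a bounded harmonic function on $\Gamma^*$ minus finitely many points. Such a function is constant on each component, and hence zero. So $\Im p^{(\nu)}-\Im p^*\to0$ locally uniformly away from the fibers over $\Sigma$, together with its derivatives. The same holds for $\Omega$. This proves (i), since $h=\Im\Omega/\Im p$ inside the cuts and $h=d\Omega/dp$ at their endpoints.

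(ii) Consider any cut $E_\alpha$ of any configuration. At a point $z$ where $h|_{E_\alpha}$ is largest, $E_\alpha$ contributes a nonnegative amount to \eqref{e:h0}. At a point where $h'|_{E_\alpha}$ is largest, the same is true in \eqref{e:h1}. At these respective points,
\[
h(z)\le\frac{z+\int_{E\setminus E_\alpha}K\tau\,dy}{1+\int_{E\setminus E_\alpha}K\sigma\,dy},\qquad
h'(z)\le\frac{\frac12+\int_{E\setminus E_\alpha}K\,h[z,y]\,\sigma\,dy}{1+\int_{E\setminus E_\alpha}K\sigma\,dy}.
\]
The reverse inequalities hold at the minima. The first limit now follows from (i). The second follows from the first and (i), since $h[z,y]\sigma(y)=(h(z)\sigma(y)-\tau(y))/(z-y)$.
\end{proof}

\begin{theorem}\label{t:main}
For any $N$, $n\ge1$ and $\chi$, the following are equivalent:
\begin{itemize}
\item[\textup{(a)}] the coloring is ordered;
\item[\textup{(b)}] the system \eqref{e:diagonal} is strictly hyperbolic on all of $W_n$, that is, the $c_i$ are distinct;
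\item[\textup{(c)}] the system \eqref{e:diagonal} is genuinely nonlinear on all of $W_n$, that is, $\partial_ic_i\ne0$ for all $i$.
\end{itemize}
When these conditions hold,
\begin{equation}\label{e:sharp}
c_{i+1}-c_i\ge\tfrac12(r_{i+1}-r_i),\qquad \partial_ic_i\ge\tfrac34
\end{equation}
throughout $W_n$. Both constants are optimal for every ordered coloring.
\end{theorem}

\begin{proof}
\textit{Step 1: ordered colorings.} Let $m$ be the minimum of the continuous function $h[z,y]$ on $E\times E$. By Lemma~\ref{l:monotone}, $m\ge0$. By \eqref{e:dc}, both inequalities in \eqref{e:sharp} will follow from $m\ge\frac12$.

If $m=h'(z)$ for some $z$, the right side of \eqref{e:h1} is nonpositive, and so $m\ge\frac12$. Suppose instead that $h'>m$ everywhere. Every $h[z,y]$ is a weighted average of values of $h'$ and of difference quotients across gaps. Hence $m=h[a,b]$ with $a=r_{2\alpha}$ and $b=r_{2\alpha+1}$ for some $\alpha$. The function $g=h-mz$ is nondecreasing, and $g(a)=g(b)$. By \eqref{e:h0} and \eqref{e:sigmatau},
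\[
(1-2m)z+m\kappa_\beta-g(z)=\pv\int_EK(z,y)\big(g(z)-g(y)\big)\sigma(y)\,dy,\qquad z\in E_\beta .
\]
Subtracting the values at $b$ and $a$ gives
\[
(1-2m)(b-a)+m(\kappa_{\alpha+1}-\kappa_\alpha)=\int_E\big(K(b,y)-K(a,y)\big)\big(g(a)-g(y)\big)\sigma(y)\,dy .
\]
By \eqref{e:Amonotone}, the integrand is nonpositive. Since $m(\kappa_{\alpha+1}-\kappa_\alpha)\ge0$ by \eqref{e:kappaorder}, we again get $m\ge\frac12$. This proves \eqref{e:sharp}, and so (a) implies (b) and (c).

\textit{Step 2: short cuts.} For any coloring, let all cuts shrink to distinct points. Lemma~\ref{l:limit} with $E^*=\emptyset$ gives $h-z\to0$ and $h'\to\frac12$ uniformly. Thus the constants in \eqref{e:sharp} are optimal. Also, for every coloring, $W_n$ contains a point at which $c_{2\alpha}<c_{2\alpha+1}$ and $\partial_{2\alpha}c_{2\alpha}>0$ for all $\alpha<n$.

\textit{Step 3: interlaced colorings.} Here we can choose $\alpha+1<\beta$ with $\chi(\alpha)=\chi(\beta)\ne\chi(\alpha+1)$. We construct a point of $W_n$ at which
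\begin{equation}\label{e:reversed}
c_{2\alpha}>c_{2\alpha+1},\qquad \partial_{2\alpha}c_{2\alpha}<0 .
\end{equation}
Since $W_n$ is connected, Step~2 then shows that both (b) and (c) fail.

Start from the single cut $E_\beta=[-1,1]$, and let $z_0=-2$. Formula \eqref{e:extension} gives $h(z_0)=u_2$ if $z_0$ has color $\chi(\alpha)$ and $h(z_0)=u_1$ if it has color $\chi(\alpha+1)$, where
\[
u_A=\frac{z_0+A\int\tau(y)(y-z_0)^{-2}dy}{1+A\int\sigma(y)(y-z_0)^{-2}dy},\qquad A=1,2 .
\]
Since $\tau/\sigma\ge-1>z_0$, we have $u_2>u_1$.

For small $d>0$, add the cut $E_{\alpha+1}=[z_0+d,z_0+d+\ell]$, and call the two-cut configuration $E^*$. By Lemma~\ref{l:density}(iii), the integral $\int_{E_{\alpha+1}}\sigma^*(y)(y-z_0)^{-2}dy$ tends to zero as $\ell\to0$, and it is at least $(d^2/16)/(2d)^2=1/64$ when $\ell=d$. Choose $\ell\in(0,d]$ so that it equals $\sqrt d$. Give $z_0$ the color $\chi(\alpha)$.

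As $d\to0$, Lemma~\ref{l:limit} gives $h^*\to u_1$ uniformly on $E_{\alpha+1}$. It also gives $h^*(z_0)\to u_2$, because $E_{\alpha+1}$ contributes only $O(\sqrt d)$ to the integrals in \eqref{e:extension}. So for small $d$,
\[
h^*[z_0,y]\le-\frac{u_2-u_1}{4d},\qquad y\in E_{\alpha+1},
\]
and the numerator in \eqref{e:shortcut} is at most $O(1)-(u_2-u_1)/(4\sqrt d)$. Fix $d$ so small that this is negative.

Finally, insert the remaining cuts in the prescribed order, and let them shrink to distinct points outside $E^*$, with $E_\alpha$ shrinking to $z_0$. By Lemma~\ref{l:limit}, $c_{2\alpha}\to h^*(z_0)$ and $c_{2\alpha+1}\to h^*(z_0+d)<h^*(z_0)$, while $h'(r_{2\alpha})$ has a negative limit. By \eqref{e:dc}, this gives \eqref{e:reversed}.
\end{proof}

\begin{remark}
For $N=1$ every coloring is ordered, and we recover the scalar theorem with explicit constants. For the Manakov system, both alternatives occur already at genus one. The colorings $(1,1,2)$ and $(1,2,2)$ satisfy \eqref{e:sharp}. For $(1,2,1)$, two speeds coincide at some point of $W_3$, although all branch points there are distinct. By contrast, at genus zero the speeds collide only when branch points do \cite{AB}.
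\end{remark}

\begin{corollary}\label{c:breaking}
Let the coloring be ordered. Let the initial data $r_i(x,0)$ be smooth and bounded with bounded derivatives, and let $\sup_xr_i(x,0)<\inf_xr_{i+1}(x,0)$ for all $i$. Then \eqref{e:diagonal} has a classical solution for all $t\ge0$ if and only if every $r_i(x,0)$ is nondecreasing.
\end{corollary}

\begin{proof}
Each $r_i$ is constant along its characteristics, so $r$ stays in a compact subset of $W_n$. The solution therefore continues as long as $r_x$ is bounded. By \eqref{e:diagonal} and \eqref{e:dc}, the function $u=(r_i)_x/a_i$ satisfies $u_t+c_iu_x=-a_i(\partial_ic_i)\,u^2$. By \eqref{e:sharp}, $a_i\partial_ic_i$ has a positive lower bound. So along a characteristic $u$ stays bounded if it is initially nonnegative, and blows up in finite time otherwise.
\end{proof}

\section{Rarefaction waves, dispersive shock waves and the Riemann problem}
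\label{s:riemann}

Fix disjoint compact intervals $U_1,\dots,U_N$, numbered from left to right, and give the points of $U_j$ the color $j$. Call a configuration \emph{admissible} if its cuts of color $j$ lie in $U_j$. Such a configuration is ordered and is determined by the set $E$. Its function $h=h_E$ is defined on all of $U=\bigcup_jU_j$ by \eqref{e:extension}, and is strictly increasing there by Lemma~\ref{l:monotone}. Let $E^L$ and $E^R$ be admissible, of any genera, and put $\xi=x/t$.

\begin{definition}\label{d:solution}
A \emph{self-similar solution} of the Riemann problem is a family $\cE(\xi)$ of admissible configurations such that:
\begin{itemize}
\item[(i)] $\cE(\xi)=E^L$ for large negative $\xi$, and $\cE(\xi)=E^R$ for large positive $\xi$;
\item[(ii)] the indicator function of $\cE(\xi)$ depends continuously on $\xi$ in $L^1$;
\item[(iii)] apart from finitely many values of $\xi$, the family is locally given by a fixed coloring and a $C^1$ function $r(\xi)$ for which $r(x/t)$ solves \eqref{e:diagonal}.
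\end{itemize}
\end{definition}

The genus may change at the exceptional values. We construct the solution by splicing the two spectra. For $s\in\mathbb R$, let
\begin{equation}\label{e:splice}
E(s)=\big(E^R\cap(-\infty,s]\big)\cup\big(E^L\cap[s,\infty)\big),
\end{equation}
with isolated points discarded. This is suggested by the scalar regularization of \cite{Kodama,BK} and by the solution of the step problem in generalized hydrodynamics \cite{CDY}. Let $D$ be the symmetric difference of $E^L$ and $E^R$, with their branch points removed. It is a finite union of open intervals. On each of them, $s$ is a branch point of $E(s)$ and the other branch points are fixed.

\begin{theorem}\label{t:riemann}
The Riemann problem has exactly one self-similar solution. The function $\xi(s)=h_{E(s)}(s)$ is strictly increasing on $D$, with $\xi'(s)\ge\frac34$. The solution is given by $\cE(\xi(s))=E(s)$ for $s\in D$, and is constant on each interval complementary to $\xi(D)$. It satisfies all the conservation laws \eqref{e:whitham} in the sense of distributions for $t>0$.
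\end{theorem}

\begin{proof}
\textit{Step 1: edge speeds.} Consider admissible configurations in which one branch point $s$ tends monotonically to $s^*$ while the others stay fixed. Let $E^*$ be the limiting configuration. We claim that
\begin{equation}\label{e:edge}
h(s)\to h_{E^*}(s^*).
\end{equation}
If $s^*$ is not one of the fixed branch points, this follows from analyticity. If a cut collapses, it is Lemma~\ref{l:limit}(ii). If a gap closes, the two adjacent cuts have the same color, and $s^*$ is interior to $E^*$. For small fixed $\eta>0$, Lemma~\ref{l:monotone} then gives $h(s^*-\eta)<h(s)<h(s^*+\eta)$ when $s$ is near $s^*$. Applying Lemma~\ref{l:limit}(i) and letting $\eta\to0$ proves \eqref{e:edge}.

\textit{Step 2: existence.} On a component of $D$ we have $s=r_i$ and $\xi(s)=c_i$ for some $i$. So $\xi'\ge\frac34$ by \eqref{e:sharp}, and the inverse function gives a solution $r(x/t)$ of \eqref{e:diagonal}. We call such a solution a fan. Let $s_1\le s_2$ be the facing endpoints of two consecutive components. On $[s_1,s_2]$ the set $E(s)$ is a fixed configuration $E^*$. By \eqref{e:edge}, the first fan ends at $\xi=h_{E^*}(s_1)$, and the second begins at $\xi=h_{E^*}(s_2)\ge h_{E^*}(s_1)$. So the fans do not overlap, and joining them by the constant states $E^*$ gives a self-similar solution.

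By Lemma~\ref{l:limit}(i), all moments of $\sigma$ and $\tau$ are continuous in $\xi$. They satisfy \eqref{e:whitham} classically off finitely many rays, and hence weakly everywhere.

\textit{Step 3: uniqueness.} On an interval between exceptional values, any self-similar solution satisfies $(c_i-\xi)r_i'=0$. Where $r_i'\ne0$ we have $c_i=\xi$. Strict hyperbolicity then gives $r_l'=0$ for $l\ne i$, and so $r_i'=1/\partial_ic_i>0$. Hence the set where $r_i'\ne0$ is both open and closed in the interval. The solution thus consists of constant states and finitely many fans, in each of which one branch point moves to the right.

Suppose that one fan ends at $\xi_1$ with its moving point at $s_1$, and that the next begins at $\xi_2\ge\xi_1$ with its moving point at $s_2$. Let $E^*$ be the state between them. By \eqref{e:edge}, $h_{E^*}(s_1)=\xi_1\le\xi_2=h_{E^*}(s_2)$, and so $s_1\le s_2$. The fans therefore sweep out disjoint open intervals from left to right. With finitely many exceptions, a point enters or leaves $\cE(\xi)$ exactly when it is swept, which happens at most once. So the swept set is $D$ up to finitely many points, and the configuration with moving point $s$ is $E(s)$. It occurs at $\xi=h_{E(s)}(s)$, as claimed.
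\end{proof}

\paragraph{Counterpropagating plane waves.}
Let both end states be strictly hyperbolic plane waves with $v_1<\dots<v_N$. By Corollary~\ref{c:genus0}, Theorem~\ref{t:riemann} applies whenever
\begin{equation}\label{e:separation}
\max\{r_{2j}^L,r_{2j}^R\}<\min\{r_{2j+1}^L,r_{2j+1}^R\},\qquad j=1,\dots,N-1 .
\end{equation}
This holds for all small jumps and also allows arbitrarily large ones. For the Manakov system it is a single inequality.

The wave pattern can be read from \eqref{e:splice}. Each color produces at most two fans. A fan of color $j$ is a rarefaction wave if $E(s)$ has one cut in $U_j$, and a dispersive shock wave of genus one if it has two. The state between the two fans is a plane wave if the cuts $E_j^L$ and $E_j^R$ overlap. It has $q_j=0$ if $E_j^L$ lies strictly to the left of $E_j^R$, and it is an unmodulated wave of genus one if $E_j^L$ lies strictly to the right. The six relative positions of two intervals give $6^N$ generic patterns, hence $36$ for the Manakov system. For $N=1$ these are the six cases of \cite{EGGK}.

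The speed of an edge that borders a plane wave is algebraic. By \eqref{e:edge}, \eqref{e:cauchy} and \eqref{e:rational}, it equals
\[
\Re p(s+\ii0)\quad\text{if $s$ lies on a cut of the plane wave},\qquad
\frac{p\,z'(\hat p)-\hat p\,z'(p)}{z'(\hat p)-z'(p)}\quad\text{otherwise}.
\]
Here $s\in U_j$ is the limiting position of the moving branch point, and $p,\hat p$ are the roots of $z(p)=s$ on sheets $0$ and $j$. If $q_j=0$ in the plane wave, the speed is simply $p$.

\section{Conclusions}
\label{s:conclusions}

We have passed from the local genus-zero description of \cite{AB} to a global theory of the Manakov--Whitham equations with real branch points, for any genus and any number of components. The branch points are global coordinates on each family of waves. Strict hyperbolicity and genuine nonlinearity hold throughout a family exactly when its colors do not interlace, and they then hold with the same constants as for scalar plane waves. Both the positive result and the obstruction come from the identities \eqref{e:h0} and \eqref{e:h1}, which replace the zero counting of the hyperelliptic theory. As consequences we obtained a criterion for wave breaking and the solution of the Riemann problem for spectrally separated states.

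Two questions remain open. The first is the Riemann problem when \eqref{e:separation} fails, so that cuts of different colors can meet and branch points may leave the real axis. The second is the relation between these modulation solutions and \eqref{e:vnls} as $\eps\to0$. Hyperbolicity concerns long waves only, and counterpropagating plane waves can be unstable to shorter waves even in the hyperbolic region \cite{FMMW,AB}. A convergence theorem would have to control those modes.

\end{document}
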